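\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\arr}{\rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcZ}{\mathcal{Z}}
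\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\Gbar}{\overline{\Gamma}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Brylinski filtration for Kac-Moody algebras is multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Slofstra extended the Brylinski filtration to symmetrizable Kac-Moody
    algebras, and proved that in affine type its Poincar\'e series at a
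    dominant weight is Lusztig's $q$-analog of weight multiplicity. We show
    that this filtration is dual to a filtration of a ring. For every
    symmetrizable Kac-Moody algebra and every weight of an integrable
    highest-weight module, the dual of the associated graded weight space is
    a commutative graded algebra. In affine type it follows that the
    reversed $q$-analog at a dominant weight is the Hilbert series of such an
    algebra, and that this algebra is the special fibre of a flat family of
    commuting symmetric matrices on the weight space. There is a parallel
    result for the root space of any indivisible root. The proof rests on a
    vanishing theorem for a sheaf on a compactification of the braid
    arrangement.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mfg$ be a symmetrizable Kac-Moody algebra, and let $\mu$ be a weight of
an integrable highest-weight module $\mcL(\lambda)$. Lusztig's $q$-analog of
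the multiplicity of $\mu$ is the polynomial
\begin{equation*}
    m^{\lambda}_{\mu}(q) = [e^{\mu}] \ \ch \mcL(\lambda) \prod_{\alpha \in
    \Delta^+} \left( \frac{1 - e^{-\alpha}}{1 - q e^{-\alpha}}
    \right)^{\mult \alpha}.
\end{equation*}
Suppose that $\mu$ is dominant. For finite-dimensional $\mfg$, this polynomial
records the stalks of intersection cohomology on the loop Grassmannian
\cite{lusztig}. Brylinski \cite{bryl} and Broer \cite{broer} showed that it is
also the Poincar\'e series of a filtration of $\mcL(\lambda)_{\mu}$, defined by
a principal nilpotent. Viswanath studied $m^{\lambda}_{\mu}(q)$ for Kac-Moody
algebras \cite{vis}. Slofstra \cite{slofstra} then defined a filtration for
every symmetrizable $\mfg$, described it by the principal Heisenberg in affine
type, and proved Brylinski's identity in that case.

In finite type there is a ring behind these results. Feigin, Frenkel, and
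Rybnikov proved that $\mcL(\lambda)$ is a cyclic module over the quantum shift
of argument algebra, including at a principal nilpotent \cite{ffr}. Hausel has
organized these operators into ``big algebras'', and has related their
quotients, the multiplicity algebras, to $m^{\lambda}_{\mu}(q)$ and to
intersection cohomology \cite{hausel}. These constructions start from the
centre of the loop algebra of $\mfg$ at the critical level. For affine $\mfg$
the corresponding object would be the centre of a double loop algebra, as
proposed in \cite{ff}. A second source of rings is hypertoric geometry, where
intersection cohomology is identified with the Orlik-Terao algebra of a
hyperplane arrangement \cite{terao,ps,bp}.

This paper constructs such a ring for all symmetrizable Kac-Moody algebras. We
put a commutative product on $\mcL(\lambda)_{\mu}$, for any weight $\mu$, and
prove that the orthogonal complements of the steps of the Brylinski filtration
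form a ring filtration. Thus $(\gr \mcL(\lambda)_{\mu})^*$ is a commutative
graded algebra. The product varies with a parameter $\chi$, and we obtain an
algebra of commuting symmetric matrices on $\mcL(\lambda)_{\mu}$ with entries
polynomial in $\chi$. This plays the role of a big algebra. When $\lambda -
\mu$ is a sum of distinct simple roots it is the Orlik-Terao algebra of a
graph. Whenever Slofstra's theorem applies, and in particular at all dominant
weights in affine type, it is free over the polynomial ring, with graded rank
the reverse of $m^{\lambda}_{\mu}(q)$.

The product is multiplication of rational functions. Following Schechtman and
Varchenko \cite{sv}, we represent vectors by functions with simple poles along
a braid arrangement, and restrict them to the solutions of the Bethe equations.
The filtration dual to Brylinski's then counts poles. The difficulty is that a
product has double poles, which must be removed without dividing by any linear
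function of $\chi$. For generic exponents this can be done inside the
Orlik-Terao algebra, but the exponents coming from a Cartan matrix are
resonant. We first remove the double poles locally, by showing that the closure
of the Bethe equations is smooth and that our functions span its coordinate
ring. We then remove them globally, by a vanishing theorem on a
compactification. Several ingredients come from the theory of the Gaudin model:
the dynamical operators of \cite{fmtv}, the reproduction procedure of Mukhin
and Varchenko \cite{mv}, the use of positivity in \cite{mtv}, and Varchenko's
comparison of Bethe algebras with functions on critical sets \cite{var}. Our
sheaf is modelled on the quiver $D$-modules of \cite{kv}.

One motivation is the double affine Grassmannian. Braverman and Finkelberg
proposed that, for affine $\mfg$, the polynomial $m^{\lambda}_{\mu}(q)$
describes intersection cohomology stalks of Uhlenbeck spaces \cite{bf}. Muthiah
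and Nakajima proposed an equivariant version \cite{nak}, modelled on the
theorem of Ginzburg and Riche \cite{gr}. Our result equips the algebraic side
of these proposals with a product, which intersection cohomology does not have
in general. We do not prove any comparison with geometry, or with the algebras
of \cite{hausel} in finite type. The equality of the Poincar\'e series with
$m^{\lambda}_{\mu}(q)$ is quoted from \cite{slofstra}, and is claimed only in
the cases proved there. The construction of the ring does not depend on it.

\subsection{Organization} Section \ref{S:main} states the results and reduces
them to a theorem about root spaces. Section \ref{S:sheaf} constructs the sheaf
and proves the vanishing theorem. The local problem is solved in Section
\ref{S:bethe}, and the two are combined in Section \ref{S:product}.

\subsection{Notation and terminology}\label{SS:notation}

We follow \cite{kac}. Write $\mfg = \nbar \oplus \mfh \oplus \mfn$, with simple
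roots $\alpha_i$, $i \in I$, and positive root cone $Q_+$. The invariant form
satisfies $(\alpha_i,\alpha_i) = 2 d_i$ for positive integers $d_i$, and
$a_{ij} = (\alpha_i,\alpha_j)/d_i$. The generators are normalized by $(e_i,f_i)
= 1$. Let $\sigma$ be the anti-involution exchanging $e_i$ and $f_i$. The
associated \emph{contravariant forms} on $\nbar$ and $\mcL(\lambda)$ are
positive-definite on the real forms \cite[Theorem 11.7]{kac}. We put
$\Omega_{\alpha} = \sum_s f_{\alpha}^s e_{\alpha}^s$, where $\{e^s_{\alpha}\}$
and $\{f^s_{\alpha}\}$ are dual bases of $\mfg_{\pm \alpha}$. This operator is
positive semi-definite. Let $\C[\chi]$ be the polynomial ring in variables
$\chi_i$, $i \in I$, and put $\chi(\sum n_i \alpha_i) = \sum n_i \chi_i$.

Given a dominant integral $\lambda$, let $\mfg^{\lambda}$ be the Kac-Moody
algebra with an extra simple root $\alpha_0$, where $(\alpha_0,\alpha_0) = 2$
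and $(\alpha_0,\alpha_i) = -(\lambda,\alpha_i)$. The part of $\mfg^{\lambda}$
of degree $-1$ in $\alpha_0$ is generated by $f_0$ under $\mfg$, and has no
other singular vectors. We identify it with $\mcL(\lambda)$, so that
$\mfg^{\lambda}_{-\gamma-\alpha_0} = \mcL(\lambda)_{\lambda-\gamma}$.

\section{The product on a weight space}\label{S:main}

Let $\rho^{\vee} \in \mfh$ act on $\mfg_{\alpha}$ by the height $\hgt \alpha$.
Let $\mcU$ be the pro-unipotent group whose Lie algebra is the completion
$\hat{\mfn}$. The map $u \mapsto \Ad(u) \rho^{\vee} - \rho^{\vee}$ identifies
$\mcU$ with $\hat{\mfn}$. For $v \in \mcL(\lambda)_{\mu}$, the map $u \mapsto
uv$ thus becomes a polynomial map $\phi_v : \hat{\mfn} \arr \mcL(\lambda)$.

\begin{defn}
    The \emph{Brylinski filtration} of $\mcL(\lambda)_{\mu}$ is $F^p = \{v :
    \deg \phi_v \leq p\}$. Its Poincar\'e series is $P^{\lambda}_{\mu}(q)$. Set
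    $h = \hgt(\lambda - \mu)$, and let $G_k$ be the orthogonal complement of
    $F^{h-k-1}$ for the contravariant form.
\end{defn}

Thus $G_*$ is an increasing filtration, and $G_k / G_{k-1}$ is dual to
$F^{h-k}/F^{h-k-1}$. This is the degree filtration of \cite{slofstra}. It is
the principal nilpotent filtration in finite type, and the principal Heisenberg
filtration in affine type \cite[Proposition 3.4]{slofstra}. Consider the
condition
\begin{itemize}
    \item[($*$)] $\mu$ is a dominant weight of $\mcL(\lambda)$, and every
    component of the support of $\lambda - \mu$ has finite or affine type.
\end{itemize}
Under ($*$), \cite[Theorems 2.2 and 2.3, Corollary 5.2]{slofstra} give
$P^{\lambda}_{\mu} = m^{\lambda}_{\mu}$ and
\begin{equation}\label{E:slofstra}
    \gr \mcL(\lambda)_{\mu} \iso H^0_{cts}(\hat{\mfb},\mfh; \mcL(\lambda)
    \otimes S^* \hat{\mfn}^* \otimes \C_{-\mu}).
\end{equation}

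\begin{theorem}\label{T:main}
    Let $\mfg$ be any symmetrizable Kac-Moody algebra, and $\mu$ any weight of
    an integrable module $\mcL(\lambda)$. Then $\mcL(\lambda)_{\mu}$ has a
    commutative product, making it the ring of functions on a finite set, for
    which
    \begin{equation*}
        G_0 = \C \cdot 1 \quad \text{and} \quad G_k \cdot G_l \subset G_{k+l}.
    \end{equation*}
    Consequently $\mcQ^{\lambda}_{\mu} = \bigoplus_k G_k/G_{k-1} = (\gr
    \mcL(\lambda)_{\mu})^*$ is a commutative graded algebra with Hilbert series
    $q^h P^{\lambda}_{\mu}(q^{-1})$. Under ($*$), this series is $q^h
    m^{\lambda}_{\mu}(q^{-1})$.
\end{theorem}

The product in Theorem \ref{T:main} is the member $\chi = (1,\ldots,1)$ of a
family. Say that $\chi$ is \emph{regular} if $\chi(\gamma) \neq 0$ whenever $0
< \gamma \leq \lambda - \mu$.

\begin{theorem}\label{T:family}
    With the same hypotheses, there is a reduced commutative graded
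    $\C[\chi]$-algebra of symmetric matrices
    \begin{equation*}
        \mcB^{\lambda}_{\mu} \subset \End(\mcL(\lambda)_{\mu}) \otimes \C[\chi]
    \end{equation*}
    which has simple spectrum at every real regular $\chi$, and which at $\chi
    = (1,\ldots,1)$ gives the multiplication operators of Theorem \ref{T:main}.
    Under ($*$), it is a free $\C[\chi]$-module and
    \begin{equation*}
        \mcB^{\lambda}_{\mu} / (\chi_i) \iso \mcQ^{\lambda}_{\mu} \iso
        H^0_{cts}(\hat{\mfb},\mfh; \mcL(\lambda) \otimes S^* \hat{\mfn}^*
        \otimes \C_{-\mu})^*.
    \end{equation*}
\end{theorem}

Both theorems follow from a statement about root spaces. For an indivisible
$\beta \in Q_+$, let $\Lambda_{\beta}$ be the ring obtained from
$\C[\chi]/(\chi(\beta))$ by inverting $\chi(\gamma)$ for all $0 < \gamma <
\beta$.

\begin{theorem}\label{T:root}
    Let $\beta = \sum n_i \alpha_i \in Q_+$ be indivisible, of height $n$.
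    There is a unique linear map $\varpi : (S^* \nbar)_{-\beta} \arr
    \mfg_{-\beta} \otimes \Lambda_{\beta}$ which is the identity on
    $\mfg_{-\beta}$ and satisfies
    \begin{equation}\label{E:varpi}
        \chi(\alpha)\, \varpi(f m) = \varpi(\ad(f) m), \qquad f \in
        \mfg_{-\alpha}, \ m \in (S^* \nbar)_{\alpha - \beta}.
    \end{equation}
    Place $\mfg_{-\beta}$ in degree $n-1$ and $\chi_i$ in degree $1$, so that
    $\varpi(S^p \nbar)$ has degree $n-p$. Then $\mfg_{-\beta} \otimes
    \Lambda_{\beta}$ is a commutative graded $\Lambda_{\beta}$-algebra, defined
    over $\R$, with the following properties.
    \begin{enumerate}
        \item The unit is $\varpi(\prod f_i^{n_i}/n_i!)$.
        \item All multiplication operators are symmetric for the contravariant
        form.
        \item The $\C[\chi]$-span $\mcB_{\beta}$ of the image of $\varpi$ is a
        subring.
    \end{enumerate}
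\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:family} from Theorem
\ref{T:root}]
    Apply Theorem \ref{T:root} to $\mfg^{\lambda}$ and $\beta = \lambda - \mu +
    \alpha_0$, using $\chi(\beta) = 0$ to eliminate $\chi_0$. The source of
    $\varpi$ becomes $(S^* \nbar \otimes \mcL(\lambda))_{\mu}$, with $S^p \nbar
    \otimes \mcL(\lambda)$ in degree $h-p$. The points of $\Lambda_{\beta}$ are
    the regular $\chi$. For real regular $\chi$ we get a real unital algebra
    which acts on itself by self-adjoint operators, for a positive-definite
    form. It is therefore a product of copies of $\R$.

    Take $\chi = (1,\ldots,1)$ and $v \in \mcL(\lambda)_{\mu}$. Regard the
    Taylor coefficients of $\phi_v$ as a linear map $\phi : S^* \mfn \arr
    \mcL(\lambda)$. Since $\phi_v$ is $\mcU$-equivariant,
    \begin{equation*}
        e\, \phi(m) = \phi(\ad(e) m) - \hgt(\alpha)\, \phi(e m), \qquad e \in
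        \mfg_{\alpha}.
    \end{equation*}
    Hence the functional $\sigma(m) \otimes w \mapsto (-1)^{\deg m}
    (\phi(m),w)$ satisfies the relations \eqref{E:varpi} for $f \in \nbar$.
    These relations determine a functional from its values on $1 \otimes
    \mcL(\lambda)_{\mu}$, so this one is $(v,\varpi(\cdot))$. Thus $v \in F^p$
    if and only if $v$ is orthogonal to $\varpi(S^{p'} \nbar \otimes
    \mcL(\lambda))$ for all $p' > p$. In other words, $G_k$ is spanned by the
    values at $\chi$ of the elements of $\mcB_{\beta}$ of degree at most $k$.
    Theorem \ref{T:main} follows from (1) and (3).

    Let $\mcB^{\lambda}_{\mu}$ be $\mcB_{\beta}$, acting by multiplication on
    $\mcL(\lambda)_{\mu} \otimes \Lambda_{\beta}$. It is reduced, because it is
    torsion-free and its real regular fibres are reduced. It is a finite
    $\C[\chi]$-module, so each element $b$ is integral over $\C[\chi]$, and its
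    eigenvalues are locally bounded functions of $\chi$. At real regular $\chi$
    the operator $b$ is diagonal in an orthonormal basis. Its matrix entries
    are therefore locally bounded on $\R^I$, and cannot have poles along the
    real hyperplanes $\chi(\gamma) = 0$. So they are polynomials.

    Finally, by \eqref{E:varpi} and the second paragraph, there are graded
    surjections
    \begin{equation*}
        H_0(\nbar; S^* \nbar \otimes \mcL(\lambda))_{\mu} \arr
        \mcB^{\lambda}_{\mu}/(\chi_i) \arr \mcQ^{\lambda}_{\mu}.
    \end{equation*}
    The first space is dual to the right side of \eqref{E:slofstra}. Under
    ($*$) it has dimension $\dim \mcL(\lambda)_{\mu}$, so both maps are
    isomorphisms. The graded module $\mcB^{\lambda}_{\mu}$ then has as many
    generators as its rank, and is free.
\end{proof}

\subsection{Examples}

Suppose $\lambda - \mu$ is a sum of distinct simple roots. Consider the Dynkin
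graph of $\mfg^{\lambda}$ on the support of $\lambda - \mu + \alpha_0$. The
construction below realizes $\mcB^{\lambda}_{\mu}$ inside the algebra generated
by the functions $1/(t_a - t_b)$, as $ab$ runs over the edges. It contains
these generators, so it is the whole Orlik-Terao algebra of the graph. For the
zero weight of the adjoint representation of $\mathfrak{sl}_{r+1}$, $r \geq 2$,
the graph is a cycle, and
\begin{equation*}
    \mcB^{\lambda}_{\mu} = \C[w_0,\ldots,w_r] \Big/ \Big( \sum_i \prod_{j \neq
    i} w_j \Big), \qquad \chi_i = w_i - w_{i-1}.
\end{equation*}
Here $\mcQ^{\lambda}_{\mu} = \C[w]/(w^r)$, in agreement with
$m^{\lambda}_{\mu}(q) = q + \cdots + q^r$.

For the basic representation of $\widehat{\mathfrak{sl}}_2$ and $\mu = \lambda
- k \delta$, where $\delta$ is the null root, the polynomial
$m^{\lambda}_{\mu}(q)$ is the sum of $q^{2 \ell(\nu)}$ over the partitions
$\nu$ of $k$ \cite{vis}. So $\mcQ^{\lambda}_{\mu}$ has the same Hilbert series
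as the cohomology ring of the Hilbert scheme of $k$ points in the plane.

\section{A sheaf on the compactified braid arrangement}\label{S:sheaf}

In this section and the next, $\beta = \sum n_i \alpha_i$ is any non-zero
element of $Q_+$, and $n = \hgt \beta$. Let $A$ be a set with $n_i$ elements of
colour $i$ for each $i$, and attach a variable $t_a$ to each $a \in A$. We
write $\alpha_a$ and $\chi_a$ for $\alpha_i$ and $\chi_i$, where $i$ is the
colour of $a$. A subset $B \subset A$ used as a subscript on $\alpha$, $\xi$, or
$\partial$ indicates a sum over $B$. Let $\mfS_B$ be the group of
colour-preserving permutations of $B$, and let $\mfS = \mfS_A$. Set
\begin{equation*}
    c_{ab} = -(\alpha_a,\alpha_b), \qquad \Phi = \sum_{a<b} c_{ab} \log(t_a -
    t_b), \qquad \partial_a \Phi = \sum_{b \neq a} \frac{c_{ab}}{t_a - t_b}.
\end{equation*}
All our functions are translation invariant. We regard them as functions on $E
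= E_A = \C^A/\C$, which we identify with the hyperplane $\sum t_a = 0$.

\subsection{Trees}

The material in this subsection is essentially contained in \cite{sv} and
\cite{fmtv}. Let $\mfp$ be the contragredient Lie algebra of the symmetric
matrix $((\alpha_a,\alpha_b))_{a,b \in A}$, with generators $e_a, f_a$. It has
a non-degenerate invariant form \cite[Theorem 2.2]{kac}. For $\emptyset \neq B
\subset A$, let $\mfp_B$ be the span of the brackets in which each $f_a$, $a
\in B$, occurs once. Choose a basis $\{f_B^s\}$ of $\mfp_B$, let $\{e_B^s\}$ be
the dual basis of the opposite root space, and put $\Omega_B = \sum_s \ad f_B^s
\ad e_B^s$.

If $\omega$ and $\omega'$ are rational functions attached to disjoint sets of
variables $B$ and $B'$, define
\begin{equation*}
    \{\omega,\omega'\} = \omega \omega' \sum_{a \in B,\, b \in B'}
    \frac{c_{ab}}{t_a - t_b}.
\end{equation*}
This bracket is antisymmetric and satisfies the Jacobi and Leibniz identities.
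A \emph{forest monomial} is the product of $1/(t_a - t_b)$ over the edges of a
forest.

\begin{lemma}\label{L:trees}
    Sending $f_a$ to $1$ and brackets to brackets embeds $\mfp_B$ in the span
    of the monomials of spanning trees of $B$. For $\omega \in \mfp_B$ and $a,r
    \in B$, we have an equality of functions
    \begin{equation}\label{E:cobracket}
        (t_a - t_r)\, \omega = \sum_{a \in C \subset B \setminus r} \ \sum_s
        f_C^s \cdot [e_C^s,\omega].
    \end{equation}
\end{lemma}
\begin{proof}
    By partial fractions, the monomial of a spanning tree is a combination of
    the $(|B|-1)!$ monomials of spanning paths starting at $r$. For $b \neq r$,
    the operation $\ell_b \omega = \lim_{t_b \arr \infty} t_b \omega$ shortens
    a path ending at $b$ and kills the other paths. So the path monomials are
    independent, and for $|B| \geq 2$ a combination killed by every $\ell_b$ is
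    zero. Define the map first on the free Lie algebra. Writing its elements as
    $[f_a,f']$ and using induction, we see that $\ell_b$ corresponds to $\ad
    e_b$ when $|B| \geq 2$. An element vanishes in $\mfp$ exactly when all its
    brackets with the $e_b$ do. By induction, the kernel of our map is the
    defining ideal of $\mfp$.

    For \eqref{E:cobracket}, let $\omega = [f_b,\omega']$ with $b \neq r$, and
    assume the formula for $\omega'$. Invariance of the form gives
    \begin{equation}\label{E:invariance}
        \sum_s f^s_{C \cup b} \otimes [e^s_{C \cup b},f_b] = \sum_s [f_b,f_C^s]
        \otimes e_C^s, \qquad b \notin C.
    \end{equation}
    Also $[e_C^s,f_b] = 0$ and $[e^s_{C \cup b},\omega'] = 0$ when $b,r \notin
    C$. If $a \neq b$, take the bracket of $f_b$ with the formula for
    $\omega'$. The two terms of the Leibniz rule give the summands with $b
    \notin C$ and, by \eqref{E:invariance}, those with $b \in C$. If $a = b$,
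    then
    \begin{equation*}
        (t_b - t_r)\, \omega = \sum_{l \in B \setminus b} c_{bl}\, \omega' +
        \sum_{l \in B \setminus b} \frac{c_{bl}}{t_b - t_l} (t_l - t_r)\,
        \omega'.
    \end{equation*}
    The first sum is the summand $C = \{b\}$. The second is $\sum_{C,s}
    [f_b,f_C^s] \cdot [e_C^s,\omega']$, which gives the other summands by
    \eqref{E:invariance}.
\end{proof}

We call the elements of $\mfp_B$ \emph{trees}. For a partition $\pi$ of a
subset $B$ into $|\pi|$ blocks, let $V_{\pi} = \bigotimes_{C \in \pi} \mfp_C$,
viewed as a space of functions by multiplication. Let $\mcP_B = \sum_{\pi}
V_{\pi}$ and $\mcP = \mcP_A$. We give $t_a$ degree $-1$, so that $V_{\pi}$ has
degree $|B| - |\pi|$, the number of its poles.

Consider a monomial of weight $-\alpha_B$, built from the $f_i$ using brackets
and symmetric products. Its \emph{polarization} is the sum of the $|\mfS_B|$
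monomials obtained by replacing its letters with the $f_a$, $a \in B$,
respecting colours and using each once.

\begin{lemma}\label{L:pol}
    Polarization gives an isomorphism $\mfg_{-\beta} \arr \mfp_A^{\mfS}$, which
    multiplies the contravariant form by $|\mfS|$, and a surjection $(S^*
    \nbar)_{-\beta} \arr \mcP^{\mfS}$. For $0 < \alpha < \beta$, the operator
    $\sum_{\alpha_C = \alpha} \Omega_C$ on $\mfp_A^{\mfS}$ corresponds to
    $\Omega_{\alpha}$.
\end{lemma}
\begin{proof}
    On free Lie algebras, polarization is an isomorphism onto the invariants,
    and $[e_a,\pol f] = \pol [e_i,f]$ for $a$ of colour $i$. So it matches the
    defining ideals, and multiplies the forms by the order of the group.
    Averaging an element of $V_{\pi}$ first over $\prod_{C \in \pi} \mfS_C$
    shows that the second map is onto. If $v \in \mfp_A$ is invariant, then
    $[e_C^s,v]$ depends only on the $\mfS_C$-average of $e_C^s$. We may
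    therefore compute $\Omega_C v$ with the dual bases $\pol f_{\alpha}^s$ and
    $|\mfS_C|^{-1} \pol e_{\alpha}^s$ of the invariants. Summing over $C$ gives
    the last claim.
\end{proof}

\subsection{The sheaf}

Let $\mcZ$ be the closure of $E$ under the embedding $(t_a - t_b)_{a<b}$ into a
product of projective lines \cite{ab}. For $B \subset A$, let $\mcF_B$ be the
sheaf of $\mcO_{\mcZ}$-modules generated by $\mcP_B$ inside $\C(E)$. Introduce
variables $\xi_a$ of degree $1$, and define
\begin{equation*}
    \mcM = \mcF_A[\xi] \Big/ \sum_{b \in A} (\partial_b \Phi - \xi_b)\, \mcF_{A
    \setminus b}[\xi], \qquad M = M_A = H^0(E,\mcM).
\end{equation*}
This makes sense because multiplication by $\partial_b \Phi$ is the bracket
with $f_b$, which maps $\mcP_{A \setminus b}$ into $\mcP$. For $f \in \mfp_B$
put $D_f \omega = \{f,\omega\} - \xi_B f \omega$. A direct calculation gives
$D_{[f,f']} = [D_f,D_{f'}]$, so the image of every $D_f$ in $\mcP[\xi]$ consists
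of relations. Thus in $\mcM$,
\begin{equation}\label{E:relation}
    \xi_B\, \omega = \partial_B \Phi \cdot \omega \qquad (\omega \in V_{\pi}, \
    B \in \pi).
\end{equation}
The right side lies in the sum of the $V_{\pi'}$ with $|\pi'| = |\pi| - 1$.
Summing over $B \in \pi$ shows that $\xi_A \mcM = 0$.

Let $\Lambda$ be obtained from $\C[\xi]/(\xi_A)$ by inverting $\xi_B$ for all
$\emptyset \neq B \subsetneq A$.

\begin{prop}\label{P:generic}
    The map $\mfp_A \otimes \Lambda \arr M \otimes_{\C[\xi]} \Lambda$ is an
    isomorphism. Under it, $t_a - t_r$ acts as $\sum_{a \in C \subset A
    \setminus r} \xi_C^{-1} \Omega_C$.
\end{prop}
\begin{proof}
    Consider $g \omega$, with $g \in \C[E]$ homogeneous and $\omega \in
    V_{\pi}$. If $|\pi| > 1$, then \eqref{E:relation} reduces the number of
    blocks. If $|\pi| = 1$ and $g$ is not constant, then \eqref{E:cobracket}
    followed by \eqref{E:relation} reduces the polynomial degree of $g$. This
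    proves surjectivity and the formula.

    For injectivity, let $\mcG$ be the $\C[E]$-span of all forest monomials on
    $A$, and let $\mcG^0$ be the linear span of the monomials of spanning
    trees. Then $\dim \mcG^0 = (n-1)!$, and neither space depends on the
    $c_{ab}$. Treat the $c_{ab}$ as indeterminates. Let $N \subset \mcG \otimes
    \Lambda[c]$ be the submodule spanned by the elements $(\partial_B \Phi -
    \xi_B) g \omega$, where $\omega$ is a forest monomial and $B$ is a
    component of its forest. The map
    \begin{equation}\label{E:free}
        \mcG^0 \otimes \Lambda[c] \arr (\mcG \otimes \Lambda[c])/N
    \end{equation}
    is onto, by the same reduction as before. In place of \eqref{E:cobracket},
    write $t_a - t_r$ as a sum of differences along the edges of the tree.

    Now fix $r$, set $t_r = 0$, and give positive real values to the $c_{ab}$
    and to the $\xi_a$, $a \neq r$. The function $\operatorname{Re} \Phi - \sum
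    \xi_a t_a$ attains a maximum in each of the $(n-1)!$ chambers where all the
    $t_a$, $a \neq r$, are positive and distinct. The relations $N$ vanish at
    these critical points. As $\C[E]$ separates points, $\mcG^0$ maps onto the
    functions on this set, and hence maps injectively. Such parameter values
    are Zariski dense, so \eqref{E:free} is an isomorphism. It remains one when
    the $c_{ab}$ are given their actual values. Since $\mfp_A \subset \mcG^0$
    and the relations of $M$ lie in $N$, injectivity follows.
\end{proof}

\subsection{Factorization}\label{SS:factor}

A point $x \in \mcZ$ divides $A$ into \emph{clusters} $A_1,\ldots,A_r$, where
$a$ and $b$ are in the same cluster if $t_a - t_b$ vanishes at $x$. Let $T_j$
be the mean of the variables in $A_j$, and let $\C[w] \subset \C(E)$ be the
algebra generated by the functions $1/(T_j - T_l)$. The local ring $\mcO_x$ is
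a localization of the algebra generated by the differences within clusters and
the reciprocals of differences between clusters. It is therefore a localization
of
\begin{equation*}
    \C[w] \otimes \C[E_{A_1}] \otimes \cdots \otimes \C[E_{A_r}].
\end{equation*}
In particular it is flat over $\bigotimes_j \C[E_{A_j}]$. We write $\mcO_x
\otimes (-)$ for base change from this ring. For $a \in A_j$ put
\begin{equation*}
    \theta_a = \sum_{b \notin A_j} \frac{c_{ab}}{t_a - t_b} \in \mcO_x.
\end{equation*}
Let $\mcM_{\leq k}$ be the $\mcO_{\mcZ}$-span of the elements of $\C[\xi] \cdot
\mcP$ of degree at most $k$. This defines a filtration of $\mcM$.

\begin{lemma}\label{L:factor}
    There is a filtered isomorphism $\mcM_x \iso \mcO_x \otimes \bigotimes_j
    M_{A_j}$, under which $\xi_a - \theta_a$ corresponds to $\xi_a$. A tree on
    a set meeting more than one cluster is an $\mcO_x$-combination of products
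    of at least two trees.
\end{lemma}
\begin{proof}
    Build a tree by bracketing with one $f_b$ at a time. If $b \in A_j$, this
    multiplies by $\sum_l c_{bl}/(t_b - t_l)$. The terms with $l \notin A_j$
    lie in $\mcO_x$. The other terms give the bracket of $f_b$ with the factors
    supported in $A_j$. By induction, every tree is an $\mcO_x$-combination of
    products of trees, each lying in a single cluster. This proves the second
    claim, and shows that $(\mcF_B)_x$ is generated by $\prod_j \mcP_{B \cap
    A_j}$, compatibly with the filtration. By flatness, $(\mcF_B)_x$ is the
    base change of the tensor product of the corresponding modules for the
    clusters. Finally, $\partial_b \Phi - \theta_b$ is the derivative of the
    function $\Phi$ for the cluster of $b$, so the relations correspond.
\end{proof}

\subsection{Cohomology vanishing}

For a partition $\pi$ of $A$, let $\mcZ_{\pi}$ be the closure of the subspace
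of $E$ on which the variables in each block are equal. By the description of
$\mcO_x$, we have $x \in \mcZ_{\pi}$ exactly when each block lies in a cluster
of $x$. In that case the ideal of $\mcZ_{\pi}$ at $x$ is generated by the
differences within blocks. Let $W_j \subset \gr \mcM$ be the
$\mcO_{\mcZ}[\xi]$-submodule generated by the $V_{\pi}$ with $|\pi| \leq j$.

\begin{prop}\label{P:pbw}
    The natural map
    \begin{equation*}
        \bigoplus_{|\pi| = j} V_{\pi} \otimes \mcO_{\mcZ_{\pi}} \otimes
        \C[\xi]/(\xi_B : B \in \pi) \arr W_j/W_{j-1}
    \end{equation*}
    is an isomorphism.
\end{prop}
\begin{proof}
    The ideal of $\mcZ_{\pi}$ kills $V_{\pi}$ in $\gr \mcM$. At points of
    $\mcZ_{\pi}$ this follows from \eqref{E:cobracket}, and at other points
    from Lemma \ref{L:factor}. Together with \eqref{E:relation}, this shows
    that the map is well defined. It is clearly onto.

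    If the kernel were non-zero, it would be non-zero at the generic point of
    some $\mcZ_{\pi}$. There $W_{j-1}$ and the other summands vanish, and the
    clusters are the blocks of $\pi$. By Lemma \ref{L:factor}, it suffices to
    show for each block $B$ that $\mfp_B \otimes \C[\xi]/(\xi_B)$ injects into
    $\gr M_B$. Now $M_B$ is graded, and its $(k-1)$st filtration step lies in
    degrees less than $k$. So an element of degree $k$ in the kernel is already
    zero in $M_B$, and vanishes by Proposition \ref{P:generic}.
\end{proof}

\begin{cor}\label{C:vanish}
    We have $H^d(\mcZ,\mcM) = 0$ for $d > 0$, and $H^0(\mcZ,\mcM)$ is spanned
    by $\C[\xi] \cdot \mcP$. The $\C[E][\xi]$-module $M$ is Cohen-Macaulay of
    pure dimension $n-1$.
\end{cor}
\begin{proof}
    Each $\mcZ_{\pi}$ is the closure of a linear space in a product of
    projective lines. Its projection to any $\dim \mcZ_{\pi}$ of the factors
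    has degree $0$ or $1$, so it is multiplicity-free. Brion's theorem
    \cite{brion} says that a globally generated line bundle on a flag variety
    has no higher cohomology on a multiplicity-free subvariety. Thus
    $H^d(\mcO_{\mcZ_{\pi}}) = 0$ for $d > 0$, while $H^0(\mcO_{\mcZ_{\pi}}) =
    \C$. The first two claims follow from Proposition \ref{P:pbw} by induction
    on the filtration.

    Over $E$, the summands in Proposition \ref{P:pbw} are free modules over
    coordinate rings of linear spaces of dimension $(j-1) + (n-j) = n-1$. Hence
    $\Ext^i(\gr M,\C[E][\xi])$ vanishes except when $i = n$. The same is true
    of $M$, which proves the last claim.
\end{proof}

\section{The Bethe variety}\label{S:bethe}

The sheaf $\mcM$ is not a ring. To get one, we make $\xi_a$ a polynomial
function of $t_a$ and take invariants.

\subsection{A Cohen-Macaulay module}

Define a subsheaf $\mcE \subset \mcO_{\mcZ}^A$ as follows. At $x$, a section is
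a tuple whose entry at $a \in A_j$ of colour $i$ is $u_{ji}(t_a - T_j)$, for
some polynomials $u_{ji}$ with coefficients in $\mcO_x$. We can take $\deg
u_{ji}$ less than the number of elements of colour $i$ in $A_j$, and then
$u_{ji}$ is unique. By the Chinese remainder theorem, the resulting basis of
$\mcE_x$ is also a basis at nearby points. So $\mcE$ is a vector bundle of rank
$n$. Over $E$ it is trivial, with fibre
\begin{equation*}
    P = P_{\beta} = \{ u = (u_i)_{i \in I} : u_i \in \C[t], \ \deg u_i < n_i \}.
\end{equation*}
Let $\eta_a \in H^0(\mcZ,\mcE^{\vee})$ be the $a$th entry. Over $E$ it is the
function $u_a(t_a)$, where $u_a = u_i$ for $a$ of colour $i$.

Let $K = K_A$ be the Koszul complex of the elements $\xi_a - \eta_a$ acting on
$\mcM \otimes \Sym \mcE^{\vee}$. Set
\begin{equation*}
    \widetilde{\mcM} = H_0(K), \qquad \mcH = \mcH_{\beta} =
    H^0(E,\widetilde{\mcM})^{\mfS}.
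\end{equation*}
Then $\mcH$ is a coherent sheaf on $Y \times P$, where $Y = E/\mfS$. We write
points of $Y$ as tuples of monic polynomials $y_i = \prod (t - t_a)$, the
product being over the elements of colour $i$.

For $x \in \mcZ$, let $\mfS_x = \prod_j \mfS_{A_j}$ and $\gamma_j =
\alpha_{A_j}$. The tuple $\theta = (\theta_a)$ is an $\mfS_x$-invariant section
of $\mcE$ near $x$. After translating $\mcE$ by $\theta$, Lemma \ref{L:factor}
gives
\begin{equation}\label{E:local}
    K_x \iso \mcO_x \otimes \bigotimes_j H^0(E_{A_j},K_{A_j}), \qquad
    \widetilde{\mcM}_x^{\mfS_x} \iso \Big( \C[w] \otimes \bigotimes_j
    \mcH_{\gamma_j} \Big)_x.
\end{equation}
The last subscript denotes localization at the image of $x$. If $x \in E$, then
$\mfS_x$ is the stabilizer of $x$, so \eqref{E:local} describes $\mcH$ locally
analytically.

Let $Y^{\circ} \subset Y$ be the locus where all the $t_a$ are distinct. Let
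$\Gamma \subset Y^{\circ} \times P$ be defined by the \emph{Bethe equations}
\begin{equation}\label{E:bethe}
    u_a(t_a) = \partial_a \Phi, \qquad a \in A.
\end{equation}
These determine $u$, so $\Gamma \iso Y^{\circ}$. Over $Y^{\circ}$ we have $\mcH
= \mcO_{\Gamma}$. Let $\Gbar = \Gbar_{\beta}$ be the closure of $\Gamma$ in $Y
\times P$. Near a point of $Y$, translation by $\theta$ identifies $\Gbar$ with
the product of the $\Gbar_{\gamma_j}$ and the smooth space of positions of the
clusters.

\begin{lemma}\label{L:cm}
    The complex $K$ is a resolution of $\widetilde{\mcM}$, and $\mcH$ is
    Cohen-Macaulay of pure dimension $n-1$.
\end{lemma}
\begin{proof}
    Consider the locus in $E$ with a given division into $r$ clusters. It has
    dimension $r-1$. Since $\xi_{A_j}$ kills $M_{A_j}$, the support of
    $\widetilde{\mcM}$ over a point of this locus satisfies the $r$ independent
    affine equations $\sum_{a \in A_j} (u_a(t_a) - \theta_a) = 0$. So the
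    support of $\widetilde{\mcM}$ over $E$ has dimension at most $n-1$. By
    Corollary \ref{C:vanish}, $M \otimes \C[P]$ is Cohen-Macaulay of pure
    dimension $2n-1$. Hence the $n$ elements $\xi_a - \eta_a$ locally form a
    regular sequence, with Cohen-Macaulay quotient, and $\mcH$ is a direct
    summand of this quotient. Exactness of $K$ at the other points of $\mcZ$
    follows from \eqref{E:local} and flatness.
\end{proof}

The rest of this section proves the following.

\begin{prop}\label{P:ring}
    The variety $\Gbar$ is smooth, and restriction to $Y^{\circ}$ identifies
    $\mcH$ with the subring $\C[\Gbar]$ of $\C(E)$.
\end{prop}

We say that a point of $Y \times P$ is \emph{collapsed} if all the $t_a$ are
equal.

\subsection{The support}

\begin{lemma}\label{L:support}
    The restriction map $\mcH \arr \C[\Gamma]$ is injective.
\end{lemma}
\begin{proof}
    For $\gamma = \sum m_i \alpha_i$, let $Z_{\gamma} \subset P_{\gamma}$ be
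    the collapsed part of the support of $\mcH_{\gamma}$. It is closed, and
    lies in the hyperplane $\sum m_i u_i(0) = 0$. We claim that it is a proper
    subset of this hyperplane unless $\gamma$ is a simple root. Granting this,
    \eqref{E:local} shows that over a point of $Y \setminus Y^{\circ}$ with $r$
    clusters, the support of $\mcH$ has codimension at least $r+1$ in $P$. So
    the part of the support outside $\Gamma$ has dimension at most $n-2$. By
    Lemma \ref{L:cm}, the only associated point of $\mcH$ is then the generic
    point of $\Gamma$, as required.

    Suppose that $Z_{\gamma}$ is the whole hyperplane. Choose $j$ with $m_j >
    0$, let $\lambda$ be a $j$th fundamental weight, and consider
    $\mcH_{\gamma+\alpha_0}$ for the algebra $\mfg^{\lambda}$. Choose real
    $\chi_i > 0$, put $\chi_0 = -\chi(\gamma)$, and let $u$ be the constant
    tuple $\chi$. Take two clusters, namely $\{0\}$ and the set of remaining
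    variables, with
    \begin{equation*}
        t_a - t_0 = z := (\lambda,\gamma)/\chi(\gamma) \qquad (a \neq 0).
    \end{equation*}
    The affine equation of each cluster holds. So by \eqref{E:local} and our
    assumption, this point is in the support.

    By Proposition \ref{P:generic} and Lemma \ref{L:pol}, the restriction of
    $\mcH_{\gamma+\alpha_0}$ to $u = \chi$ is $\mcL(\lambda)_{\lambda-\gamma}$.
    The sum of $t_a - t_0$ over the elements of colour $i$ acts on it as
    \begin{equation*}
        \tau_i = \sum_{\alpha \in \Delta^+} \frac{m_i(\alpha)}{\chi(\alpha)}\,
        \Omega_{\alpha},
    \end{equation*}
    where $m_i(\alpha)$ is the coefficient of $\alpha_i$ in $\alpha$. So the
    $\tau_i$ have a joint eigenvector, with eigenvalues $m_i z$. By the formula
    for the Casimir operator, $\sum \chi_i \tau_i = \sum \Omega_{\alpha}$ is
    the scalar $(\lambda + \rho,\gamma) - \frac{1}{2} (\gamma,\gamma)$. Its
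    eigenvalue is $(\lambda,\gamma)$, and hence
    \begin{equation}\label{E:casimir}
        (\gamma,\gamma) = 2 (\rho,\gamma).
    \end{equation}
    If $\gamma$ is a multiple of a simple root, this forces it to be simple.

    Otherwise, fix $i$ with $m_i > 0$ and let $\chi_i \arr 0$, keeping the
    other $\chi_l$, $l \in I$, fixed. Then $z$ stays bounded. Since $\tau_i
    \geq f_i e_i/\chi_i$, the least eigenvalue of $f_i e_i$ on
    $\mcL(\lambda)_{\lambda-\gamma}$ is at most $m_i z \chi_i$, and so is zero.
    Thus $e_i$ has a kernel on this weight space, and $(\lambda -
    \gamma,\alpha_i) \geq 0$. As this holds throughout the support of $\gamma$,
    \begin{equation*}
        (\gamma,\gamma) \leq (\lambda,\gamma) = m_j d_j \leq (\rho,\gamma),
    \end{equation*}
    which contradicts \eqref{E:casimir}.
\end{proof}

\subsection{Smoothness}\label{SS:smooth}

We use a local version of the reproduction procedure of \cite[Section 3]{mv}.
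In this subsection we drop the normalization $\sum t_a = 0$, which replaces
$\Gbar_{\gamma}$ by its product with a line.

Fix a closed disc centred at $0$. Let $\mcW$ be the Banach algebra of
absolutely convergent Laurent series on its boundary, and let $\mcW^+$ be the
subalgebra of power series. Let $J$ be the bounded operator on $\mcW$ with
$J(t^m) = t^{m+1}/(m+1)$ for $m \neq -1$ and $J(t^{-1}) = 0$. Let $\mcV$ be the
open set of tuples $(q,y) = (q_i,y_i)_{i \in I}$ in $\mcW^+$ such that $q_i$ is
invertible in $\mcW^+$ and $y_i$ is invertible in $\mcW$. Put
\begin{equation*}
    R_i = q_i \prod_{j \neq i} y_j^{-a_{ij}}.
\end{equation*}
Let $\mcX^{\circ} \subset \mcV$ consist of the tuples for which $\prod y_i$ has
only simple zeros in the disc, and no $R_i/y_i^2$ has a non-zero residue there.
Let $\mcX$ be the closure of $\mcX^{\circ}$.

Consider the open part of $\mcV$ where $y_i$ has $m_i$ zeros, and let $\gamma =
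\sum m_i \alpha_i$. Write $y_i = \bar{y}_i g_i$, with $\bar{y}_i$ a monic
polynomial and $g_i$ a unit of $\mcW^+$. Let $u_i$ be the remainder modulo
$\bar{y}_i$ of the logarithmic derivative of $q_i \prod_j g_j^{-a_{ij}}$,
multiplied by $-d_i$. The map $\kappa : (q,y) \mapsto (\bar{y},u)$ is
holomorphic. It is a submersion, since we can vary $\bar{y}$, and can multiply
$q_i$ by the exponential of a polynomial. At a simple zero of $y_i$, the
residue condition reads $R_i'/R_i = y_i''/y_i'$, which is \eqref{E:bethe}.
Therefore
\begin{equation}\label{E:kappa}
    \mcX^{\circ} = \kappa^{-1}(\Gamma), \qquad \mcX =
    \kappa^{-1}(\Gbar_{\gamma}).
\end{equation}

\begin{lemma}\label{L:reproduce}
    Let $(q,y) \in \mcX$, $i \in I$, and $c \in \C$. Then $\tilde{y}_i = y_i (c
    + J(R_i/y_i^2))$ lies in $\mcW^+$ and satisfies $y_i \tilde{y}_i' - y_i'
    \tilde{y}_i = R_i$. If $\tilde{y}_i$ is invertible in $\mcW$, then the
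    tuple $(q,\tilde{y})$ obtained by replacing $y_i$ with $\tilde{y}_i$ lies
    in $\mcX$.
\end{lemma}
\begin{proof}
    By continuity we can assume that $(q,y) \in \mcX^{\circ}$, and the first
    claim is then clear. After perturbing $c$, we can also assume that
    $\tilde{y}_i$ is non-zero at the zeros of all the $y_j$, $j \neq i$. Its
    zeros are then simple, by the Wronskian relation. The function
    $R_i/\tilde{y}_i^2 = -(y_i/\tilde{y}_i)'$ has no residues. At a zero of
    $y_j$, $j \neq i$, the value of $R_j'/R_j$ changes by $-a_{ji} R_i/(y_i
    \tilde{y}_i)$. This is zero, because $R_i$ vanishes there when $a_{ji} \neq
    0$.
\end{proof}

Define $\tau(q,y,c) = (q,\tilde{y},c')$, where $c'$ is the constant Laurent
coefficient of $-y_i/\tilde{y}_i$. By projecting $\tilde{y}_i$ to $\mcW^+$, we
extend $\tau$ holomorphically to an open subset of $\mcV \times \C$. Where
defined, it preserves $\mcX \times \C$. On this set its square just changes the
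sign of $y_i$.

\begin{lemma}\label{L:smooth}
    Every $\Gbar_{\gamma}$ is smooth.
\end{lemma}
\begin{proof}
    We use induction on $\hgt \gamma$, the case $\gamma = 0$ being a point. By
    the local product structure, it suffices to consider a collapsed point,
    with $y_i = t^{m_i}$. On $\Gamma$ we have
    \begin{equation*}
        \sum_a t_a u_a(t_a) = \sum_{a<b} c_{ab} = (\rho,\gamma) - \tfrac{1}{2}
        (\gamma,\gamma).
    \end{equation*}
    The left side vanishes at our point, so $(\rho - \gamma,\gamma) =
    -(\rho,\gamma) < 0$. Hence there is $i$ with $m_i > 0$ and $k := (\gamma -
    \rho,\alpha_i)/d_i > 0$. Lift our point to $(q,y) \in \mcX$. Then
    $R_i/y_i^2$ has a pole of order $k+1$, so $\tilde{y}_i$ vanishes to order
    $m_i - k$. Shrink the disc so that $\tilde{y}_i$ has no other zero. The
    tuple $(q,\tilde{y})$ belongs to $\gamma' = \gamma - k \alpha_i$.

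    By induction and \eqref{E:kappa}, $\mcX$ is a submanifold of $\mcV$ near
    $(q,\tilde{y})$, and is the image of a local holomorphic retraction.
    Compose this retraction with $\tau$ on both sides, and with the change of
    sign. This gives a local holomorphic retraction onto $\mcX \times \C$ near
    $(q,y,c)$. Composing further with $\kappa$ and a local section of $\kappa$,
    we get a local holomorphic retraction of a finite-dimensional space onto
    $\Gbar_{\gamma}$. The image of such a retraction is a submanifold.
\end{proof}

\subsection{The unit}

\begin{proof}[Proof of Proposition \ref{P:ring}]
    By Lemmas \ref{L:cm}, \ref{L:support}, and \ref{L:smooth}, $\mcH$ is a
    maximal Cohen-Macaulay module of rank one on the smooth variety $\Gbar$. So
    it is a line bundle. The function $1 = \prod_a f_a$ is a section, and we
    must show that it has no zeros. This is clear for $n = 1$. By induction and
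    \eqref{E:local}, its zeros are collapsed points. Suppose that $n \geq 2$
    and that there is a zero. Then $\Gbar$ contains a divisor $D$ of collapsed
    points. Take a smooth point of $D$, and let $i$, $k$, and $\beta' = \beta -
    k \alpha_i$ be as in the proof of Lemma \ref{L:smooth}.

    We first show that $\beta'$ is a simple root. It is not zero, since $\beta$
    satisfies \eqref{E:casimir} and $n \geq 2$. The map $\tau$ is a local
    isomorphism of $\mcX \times \C$, and takes $\kappa^{-1}(D) \times \C$ to a
    smooth hypersurface $D'$. Counting zeros shows that the tuples
    $(q,\tilde{y})$ occurring in $D'$ are collapsed. If $\hgt \beta' \geq 2$,
    collapsed tuples are nowhere dense in $\mcX$. Then $D'$ is everywhere
    tangent to the factor $\C$, and contains an open piece of a line
    $\{(q,\tilde{y})\} \times \C$. Along this line $y_i$ changes by multiples
    of $\tilde{y}_i$, while the point of collapse is fixed by $\tilde{y}$. But
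    $y_i$ vanishes there to higher order than $\tilde{y}_i$, and this can
    happen for only one value of $c'$. So $\hgt \beta' = 1$.

    Thus $\beta = \alpha_j + k \alpha_i$. Here $j \neq i$ by \eqref{E:casimir},
    and the definition of $k$ gives $k = 1 - a_{ij}$. Translate so that the
    variable of colour $j$ is $0$. An invariant section $\omega$ of $\mcF_A$
    over $E$ has at most simple poles, so it has no pole where two variables of
    colour $i$ agree. Hence $\omega = g/\bar{y}_i(0)$, where $g$ is a
    polynomial in the non-leading coefficients of $\bar{y}_i$. The part of
    $\omega$ of degree $k = n-1$ lies in $\mfp_A^{\mfS} = \mfg_{-\beta}$, which
    is zero by the Serre relation. So $g$ has no constant term.

    On the other hand, near our point $\tilde{y}_i$ is a unit and $R_i$ is a
    unit times $t^{k-1}$. The Wronskian relation gives $y_i/\tilde{y}_i =
    \epsilon + t^k v(t)$, with $v$ a unit and $\epsilon$ a small constant. So
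    all non-leading coefficients of $\bar{y}_i$ are $O(\epsilon)$, and
    $\bar{y}_i(0)$ is comparable to $\epsilon$. Therefore $\omega$ is bounded
    on $\Gamma$ near our point, and is a regular multiple of the section $1$.
    Such $\omega$ generate $\mcH$ over $\C[P]$. So $1$ generates $\mcH$ at a
    point of $D$, a contradiction.
\end{proof}

\section{Multiplicativity}\label{S:product}

Let $X \subset \Gbar$ be the closed subscheme on which every $u_i$ is a
constant $\chi_i$. (Variables $\chi_i$ with $n_i = 0$ are carried along as free
parameters.) By Proposition \ref{P:ring},
\begin{equation}\label{E:X}
    \C[X] = \big( M[\chi]/(\xi_a - \chi_a) \big)^{\mfS}.
\end{equation}
This is a graded ring. The elements of $\mcP^{\mfS}$ are regular functions on
$\Gbar$, and so restrict to $X$.

\begin{prop}\label{P:product}
    The $\C[\chi]$-span of $\mcP^{\mfS}$ is a subring of $\C[X]$.
\end{prop}
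\begin{proof}
    Let $\omega,\omega' \in \mcP^{\mfS}$. We first lift the rational function
    $\omega \omega'$ to a global section of $\widetilde{\mcM}$. By
    \eqref{E:local} and Proposition \ref{P:ring}, the space
    $\widetilde{\mcM}_x^{\mfS_x}$ is a localization of $\C[w] \otimes
    \bigotimes_j \C[\Gbar_{\gamma_j}]$, for every $x \in \mcZ$. So passing to
    the generic point of $\mcZ$ maps it isomorphically onto a subring of
    $\C(E)$. This subring contains $\omega$ and $\omega'$. Hence there is a
    unique $\mfS_x$-invariant germ $s_x$ with generic value $\omega \omega'$.
    Extend $s_x$ to an $\mfS_x$-invariant section on a neighbourhood of $x$. At
    a nearby point $x'$ the clusters are finer, so $\mfS_{x'} \subset \mfS_x$,
    and the germ of this section is $s_{x'}$ by uniqueness. So the germs glue
    to a section
    \begin{equation*}
        s \in H^0(\mcZ,\widetilde{\mcM}) = \mathbb{H}^0(\mcZ,K),
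    \end{equation*}
    where the equality holds by Lemma \ref{L:cm}.

    The constant tuples $(\chi_a)$ are global sections of $\mcE$. Restricting
    to them gives a map $\Sym \mcE^{\vee} \arr \mcO_{\mcZ}[\chi]$, with $\eta_a
    \mapsto \chi_a$. This induces a chain map from $K$ to the Koszul complex
    $K'$ of the elements $\xi_a - \chi_a$ on $\mcM[\chi]$. The complex $K'$
    need not be exact. However, its terms are sums of copies of $\mcM$, which
    has no higher cohomology by Corollary \ref{C:vanish}. Therefore
    \begin{equation*}
        \mathbb{H}^0(\mcZ,K') = H^0(\mcZ,\mcM)[\chi]/(\xi_a - \chi_a),
    \end{equation*}
    and by the same corollary this is spanned by $\C[\chi] \cdot \mcP$. So the
    image of $s$ is represented by some $\psi \in \C[\chi] \cdot \mcP$.
    Restricting to the affine open set $E$, we find that $\omega \omega' =
    \psi$ in $M[\chi]/(\xi_a - \chi_a)$. Averaging $\psi$ over $\mfS$ finishes
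    the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:root}]
    By \eqref{E:X}, Proposition \ref{P:generic}, and Lemma \ref{L:pol},
    polarization gives an isomorphism of graded $\Lambda_{\beta}$-modules
    \begin{equation*}
        \mfg_{-\beta} \otimes \Lambda_{\beta} \iso \C[X] \otimes_{\C[\chi]}
        \Lambda_{\beta}.
    \end{equation*}
    We use it to define the product. All the constructions are defined over
    $\R$. Let $\varpi$ be polarization, followed by restriction to $X$. Then
    \eqref{E:varpi} is the polarization of \eqref{E:relation}, and it
    determines $\varpi$ by induction on symmetric degree. The polarization of
    $\prod f_i^{n_i}/n_i!$ is the function $1$, which proves (1).

    Since $X$ is a closed subscheme of $Y \times \C^I$, its coordinate ring is
    generated over $\C[\chi]$ by invariant polynomials in the $t_a - t_r$. By
    Proposition \ref{P:generic}, these differences act on $\mfp_A \otimes
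    \Lambda$ by commuting linear combinations of the $\Omega_C$. Each
    $\Omega_C$ is symmetric for the contravariant form, so (2) follows from
    Lemma \ref{L:pol}. Finally, polarization maps $(S^* \nbar)_{-\beta}$ onto
    $\mcP^{\mfS}$, so (3) follows from Proposition \ref{P:product}.
\end{proof}

\end{document}
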